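# A coupling proof of the strong Feller property for stochastic PDEs with degenerate multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarpa and Zanella proved the strong Feller property for a one-dimensional stochastic heat equation whose drift blows up, and whose noise vanishes, at the barriers $\pm1$. We give a short proof of their theorem, under weaker assumptions and in the stronger form of a relative entropy bound. It rests on a coupling by change of measure and on Itô's formula for one convex function. Irreducibility and uniqueness of the invariant measure follow from the same bound, together with exponential convergence in total variation.

## 1 Introduction

A Markov semigroup is strong Feller if it turns bounded measurable functions into continuous ones, and irreducible if it charges every nonempty open set. The classical route to unique ergodicity proves these properties separately and deduces that the transition probabilities are equivalent. With multiplicative noise, both steps normally use a uniform bound on the inverse of the noise coefficient. This note concerns a model where no such bound exists.

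### 1.1 State of the art

The nondegenerate theory goes back to works such as [PZ] and relies on the Bismut–Elworthy–Li formula. Scarpa and Zanella [SZ] extended this approach to the degenerate equation (1.1) below. They regularise both coefficients, differentiate the solution with respect to its initial datum, and estimate the derivative by stochastic maximal regularity. They then justify the formula through a Galerkin scheme. Irreducibility comes from a separate control argument.

We use instead the coupling by change of measure of Arnaudon, Thalmaier and Wang [ATW]. The version for multiplicative noise, with a drift that is singular at the final time, is due to Wang [W], and our coupling has the form of his system (2.3). It is well known that the resulting entropy, or log-Harnack, inequality implies the strong Feller property and uniqueness of invariant measures [WY]. For SPDEs with nondegenerate multiplicative noise, see [Z, WZ].

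We borrow two further ideas. Itô's formula for convex functions that are singular at $\pm1$ is used in [BOS, SZ]. Inverting the noise by a Sobolev multiplier, and bootstrapping in the mild formulation, are taken from [SZ].

### 1.2 Presentation of the model

Let $\mathcal O=(0,L)$, and let $A=-\partial_z^2$ with Dirichlet or Neumann conditions. We study

$$dX+AX\,dt+\Psi_\beta'(X)\,dt=g(X)(I+A)^{-\delta}dW,\qquad X(0)=x,\tag{1.1}$$

where $W$ is a cylindrical Wiener process on $H=L^2(\mathcal O)$ and

$$\rho(r)=1-r^2,\qquad g=\rho_+^{\alpha/2},\qquad \Psi_\gamma''=\rho^{-\gamma},\qquad \Psi_\gamma(0)=\Psi_\gamma'(0)=0.$$

Throughout the paper,

$$\alpha\ge2,\qquad\beta\ge1,\qquad \tfrac14<\delta<1.$$

This includes all parameters for which [SZ] proves the strong Feller property, irreducibility or unique ergodicity. We do not revisit its well-posedness result in dimensions two and three.

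### 1.3 Heuristic idea

Steer a solution $\tilde X$ onto a free solution $X$ by time $t$, and let $Y$ be their rescaled difference. The cost of steering is a Sobolev norm of $Y/g(\tilde X)$, which involves both the difference and the distance from the barriers. The function

$$\Theta(r,y)=\frac{1+y^2}{1-r^2}$$

controls the two at once. Its powers are jointly convex, so in Itô's formula the Laplacian dissipates them, and this dissipation bounds the $H^1$-norm of the quotient. The singular drift has a favourable sign. Finally $g\le\rho$, so the Itô correction is at most a multiple of the function itself.

### 1.4 Main results and technical strategy

The main result, Theorem 2.2, contains the strong Feller theorem [SZ, Theorem 2.10] in all four of its settings. The estimate on $\Theta$, Lemma 4.1, is what makes Wang's coupling work despite the degeneracy. For $\delta<\frac12$ and rough data it finishes the proof by itself. For regular data we add an elementary heat-semigroup estimate.

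The only approximation of the equation is a truncation of the drift. We need no differentiability of the flow, derivative formula, Galerkin scheme, maximal regularity or stochastic compactness. Finite entropy gives equivalence of the transition probabilities directly, so irreducibility needs no further control argument.

### 1.5 Structure of the paper

Section 2 states the results and Section 3 constructs the solution. Section 4 studies the coupling, Section 5 proves the strong Feller property, and Section 6 treats irreducibility and the invariant measure. An appendix, not needed for the theorems, recovers the numerical exponents listed in [SZ, Remark 2.11].

## 2 Setting and main results

### 2.1 Notation

Fix $T>0$. Constants $C$, and those implicit in $\lesssim$ and $\simeq$, may depend on $\alpha,\beta,\delta,L,T$ and on the exponents in use. They never depend on initial data or approximation parameters. Integrals without limits are over $\mathcal O$. We put

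$$\xi_*=\min\{1,\delta+\tfrac14\},\qquad q=\begin{cases}1&\text{if }\delta<\frac12,\\2&\text{if }\delta\ge\frac12.\end{cases}$$

The function $g$ is $\alpha$-Lipschitz. Also, $\Psi_\gamma$ increases with $\gamma$, and $1+\Psi_\gamma\simeq\rho^{2-\gamma}$ for $\gamma>2$.

### 2.2 Functional and probabilistic setting

Let $S(t)=e^{-tA}$ and $V_\eta=D(A^{\eta/2})\subset H^\eta$, with norm $\|(I+A)^{\eta/2}\cdot\|_H$, and let $V=V_1$. The normalised eigenfunctions $e_k$, $k\ge1$, are sines or cosines. Thus $\|e_k\|_\infty\lesssim1$, $\|e_k'\|_\infty\lesssim k$ and $1+\lambda_k\simeq k^2$. We write

$$w=(I+A)^{-\delta}W=\sum_k\phi_kW_k,\qquad \phi_k=(1+\lambda_k)^{-\delta}e_k,$$

with independent Brownian motions $W_k$. Since $\delta>\frac14$, we have $\sum_k\|\phi_k\|_\infty^2<\infty$. In particular $Q=\sum_k\phi_k^2$ is bounded.

We use four elementary facts.

**(S1)** If $\frac12<\nu\le1$ and $0\le\eta\le\nu$, then $\|av\|_{V_\eta}\lesssim\|a\|_{H^\nu}\|v\|_{V_\eta}$. This holds for $\eta=0$ and $\eta=\nu$ because $H^\nu$ is an algebra of continuous functions, and in between by interpolation.

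**(S2)** Let $V^\sharp_\eta$ be the scale for the other boundary condition. Differentiation exchanges sine and cosine series, so $\|v\|_{V_{1+\eta}}\simeq\|v\|_H+\|v_z\|_{V_\eta^\sharp}$ for $v\in V$ and $0\le\eta\le1$.

**(S3)** For $0\le\eta<1$ we have $\|g(v)\|_{H^\eta}\lesssim1+\|v\|_{H^\eta}$, because $g$ is bounded and Lipschitz.

**(S4)** If $|v|\le1$ and $j>0$, then $\|\rho(v)^{-j}\|_\infty\lesssim\|\rho(v)^{-j-1}\|_H(1+\|v\|_{H^1})$. To see this, apply $W^{1,1}\subset L^\infty$ to $(\rho(v)+\varepsilon)^{-j}$ and let $\varepsilon\to0$.

The relative entropy $\operatorname{Ent}(\mu|\mu')$ equals $\int\log\frac{d\mu}{d\mu'}\,d\mu$ if $\mu\ll\mu'$, and $+\infty$ otherwise. It does not increase under measurable maps. On a Polish space it is jointly convex and jointly weakly lower semicontinuous [DE, §1.4]. With $d_{TV}(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$, the Pinsker and Bretagnolle–Huber inequalities [T, §2.4] read

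$$2\,d_{TV}^2\le\operatorname{Ent},\qquad d_{TV}^2\le1-e^{-\operatorname{Ent}}.\tag{2.1}$$

### 2.3 Main results

The state space is $\mathcal X=\{x\in H:|x|\le1\}$, with the metric of $H$. We set $\mathcal K_\infty=\{x:\|x\|_\infty<1\}$.

A *solution* of (1.1) is an adapted process $X$, continuous in $H$, such that for every $T$:

- $X\in L^2(\Omega\times(0,T);V)$ and $|X|<1$ almost everywhere;
- $\Psi_\beta'(X)\in L^1(\Omega\times(0,T)\times\mathcal O)$;
- (1.1) holds when tested against $V$.

The variational solutions of [SZ] have these properties, so the next theorem defines the same semigroup as theirs.

**Theorem 2.1 (Well-posedness).** *For each $x\in\mathcal X$ there is a unique solution $X^x$. It satisfies $\mathbb E\|X^{x_1}(t)-X^{x_2}(t)\|_H^2\lesssim\|x_1-x_2\|_H^2$ for $t\le T$, and $P_t\varphi(x)=\mathbb E\varphi(X^x(t))$ is a Markov semigroup on $\mathcal X$.*

Let $\mu_t(x,\cdot)$ be the law of $X^x(t)$. For $x_1,x_2\in\mathcal X$ put

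$$\mathcal H_t=\operatorname{Ent}\big(\mu_t(x_1,\cdot)\,|\,\mu_t(x_2,\cdot)\big),\qquad \Lambda=1+\sum_{i=1}^2\big(\|x_i\|_{V_{2\xi}}+\|\Psi_\gamma(x_i)\|_{L^1}\big).$$

By (2.1), every bounded measurable $\varphi$ satisfies

$$|P_t\varphi(x_1)-P_t\varphi(x_2)|\le\sqrt2\,\sup_{\mathcal X}|\varphi|\;\mathcal H_t^{1/2}.\tag{2.2}$$

**Theorem 2.2 (Strong Feller property).** *Let $0<t\le T$. In (i) and (ii) assume $\Lambda<\infty$; there $C$ depends only on $\alpha,\beta,\delta,L,T$.*

*(i) If $\delta<\frac12$, $\xi\ge0$ and $\gamma\ge\alpha+2$, then*
$$\mathcal H_t^{1/2}\le C\,t^{-\frac12-\delta}\Lambda^{1/2}\|x_1-x_2\|_\infty .$$

*(ii) If $\xi\ge\max\{\delta,\frac12\}$ and $\gamma\ge\max\{\alpha+4,\,q\beta+2\}$, then*
$$\mathcal H_t^{1/2}\le C\,t^{-\frac12}\Lambda^{10}\|x_1-x_2\|_{V_{2\delta}} .$$

*(iii) There are $\vartheta>0$ and $C_t<\infty$ such that $\mathcal H_t^{1/2}\le C_t\|x_1-x_2\|_H^\vartheta$ for all $x_1,x_2\in\mathcal X$.*

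**Remark 2.3.** Theorem 2.10 of [SZ] bounds the left side of (2.2) by
$$Ct^{-\mathfrak a}\sup|\varphi|\,\Lambda^{\mathfrak b}\|x_1-x_2\|_{V_{2\delta}}$$
in four settings, which involve an auxiliary parameter $\sigma<\delta-\frac14$. It asserts this with some $\mathfrak a\in(\frac12,1)$ in the first two settings and with $\mathfrak a=\frac12$ in the last two. The exponent $\mathfrak b>0$ is not specified in the statement. All four are covered:

- In the first, $\delta<\frac12$ and $\gamma=\alpha+\max\{\beta,2\}$. Part (i) applies, since $V_{2\delta}\subset L^\infty$.
- In the second and fourth, $\frac12\le\delta\le\xi$ and $\gamma\ge\alpha+2\beta+2$. Part (ii) applies.
- In the third, $\delta<\frac12<\xi$, $\gamma\ge\alpha+\beta$ and $\gamma>2+\frac{\alpha+2}{4\sigma}>\alpha+4$. Part (ii) applies.

No lower bound on $\sigma$ is needed. Part (iii) adds the strong Feller property on all of $\mathcal X$ in the metric of $H$.

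The next two results contain [SZ, Theorems 2.12 and 2.13].

**Theorem 2.4 (Irreducibility).** *The measures $\mu_t(x,\cdot)$, for $t>0$ and $x\in\mathcal X$, are all equivalent. Moreover, $\mathbb P(\|X^x(t)-a\|_{V_{2\delta}}<r)>0$ for all $x\in\mathcal X$, $a\in\mathcal X\cap V_{2\delta}$ and $t,r>0$.*

**Theorem 2.5 (Uniqueness of the invariant measure).** *There is a unique invariant probability measure $\mu$, and for some $\varrho<1$,*
$$\sup_{x\in\mathcal X}d_{TV}(\mu_t(x,\cdot),\mu)\le\varrho^{\lfloor t\rfloor}.$$
*In particular $\mu$ is ergodic and strongly mixing. It is equivalent to every $\mu_t(x,\cdot)$ with $t>0$, and $\mu(\mathcal K_\infty\cap V_{2\xi})=1$ for every $\xi<\xi_*$.*

## 3 Well-posedness

### 3.1 Itô's formula and the approximated equation

Let $U$ be an adapted, possibly vector-valued, field that is continuous in $H$ and lies in $L^2(\Omega\times(0,T);V)$. Suppose $dU+AU\,ds=F\,ds+B\,dw$, with $F\in L^1$ and $B\in L^2$ on $\Omega\times(0,T)\times\mathcal O$. If $\Phi\in C^2$ has bounded first and second derivatives and $D\Phi(0)=0$, then

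$$\begin{aligned}d\!\int\Phi(U)+\int D^2\Phi(U)[U_z,U_z]\,ds={}&\int\Big(D\Phi(U)F+\tfrac Q2D^2\Phi(U)[B,B]\Big)ds\\&+\sum_k\Big(\int D\Phi(U)B\,\phi_k\Big)dW_k.\end{aligned}\tag{3.1}$$

This standard formula follows by applying the usual Itô formula to $S(\varepsilon)U$, integrating by parts, and letting $\varepsilon\to0$. If $U$ takes values in a compact box, $\Phi$ need only be $C^2$ near that box.

For $N\ge1$ let $f_N=\max\{-N,\min\{\Psi_\beta',N\}\}$, extended by $\pm N$ outside $(-1,1)$. It is odd, nondecreasing and Lipschitz. On $(-1,1)$,

$$|f_N|\le\rho^{-\beta},\qquad 0\le f_N'\le\rho^{-\beta},\qquad rf_N(r)\ge r^2.\tag{3.2}$$

With $f_N$ in place of $\Psi'_\beta$, the drift and noise coefficients of (1.1) are globally Lipschitz on $H$. The classical theory [DZ, LR] gives a unique solution $X_N$, which is variational, mild and Markov. We write $\mu^N_t$ for its transition probabilities.

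Take in (3.1) a convex $\Phi\ge0$ that vanishes exactly on $[-1,1]$. Then $\Phi'g=\Phi''g^2=0$ and $\Phi'f_N\ge0$, so $|X_N|\le1$.

### 3.2 Proof of Theorem 2.1

Suppose $U_1,U_2$ take values in $[-1,1]$ and solve (1.1) with integrable drifts $F_1,F_2$ in place of $\Psi_\beta'(X)$. Suppose also that $(F_1-F_2)(U_1-U_2)\ge-e$, where $e\ge0$. Formula (3.1) for the square, with the Burkholder and Gronwall inequalities, gives

$$\mathbb E\sup_{s\le T}\|U_1-U_2\|_H^2+\mathbb E\int_0^T\|U_1-U_2\|_V^2\lesssim\|U_1(0)-U_2(0)\|_H^2+\mathbb E\int_0^T\!\!\int e.\tag{3.3}$$

Taking $e=0$ proves uniqueness and continuous dependence.

For existence, apply (3.1) to $\Psi_1(\lambda X_N)$ and let $\lambda\uparrow1$. Since $\Psi_1$ is bounded and $g^2\Psi_1''\le1$,

$$\mathbb E\int_0^T\!\!\int\Psi_1'(X_N)f_N(X_N)\le C.\tag{3.4}$$

Put $r_N=(\Psi_\beta')^{-1}(N)$, so that $r_N\to1$. For $M>N$, estimate (3.3) applies to $X_M$ and $X_N$ with $e=2|f_M(X_M)|\mathbf 1_{\{|X_M|\ge r_N\}}$. By (3.4), the integral of $e$ is at most $C/\Psi_1'(r_N)$, which tends to zero. Hence $X_N$ converges to some $X$ in the norms of (3.3), uniformly in $x$.

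The same bound shows that the $f_N(X_N)$ are uniformly integrable, and Fatou's lemma in (3.4) gives $|X|<1$ almost everywhere. Thus $f_N(X_N)\to\Psi_\beta'(X)$ in $L^1$, and $X$ is a solution. The Markov property passes to the limit because the convergence is uniform in $x$. ∎

### 3.3 Uniform estimates

Write
$$J[F,B](s)=\int_0^sS(s-\tau)F\,d\tau+\int_0^sS(s-\tau)B\,dw.$$

**Lemma 3.1.** *Let $0\le\eta<2\xi_*-1$, $0\le\zeta<\eta+1$ and $\ell\ge2$. For $s\le T$,*
$$\|J[F,B](s)\|_{L^\ell(\Omega;V_\zeta)}\lesssim\sup_{\tau\le s}\big(\|F(\tau)\|_{L^\ell(\Omega;L^q)}+\|B(\tau)\|_{L^\ell(\Omega;H^\eta)}\big).$$

*Proof.* The norm of $S(\tau):L^q\to V_\zeta$ is at most $C\tau^{-\zeta/2}$ if $q=2$, and at most $C\tau^{-\zeta/2-1/4}$ if $q=1$. Both bounds are integrable, since $\zeta<2\xi_*$.

Multiplication by $e_k$ has norm at most $C$ on $H$, and at most $Ck$ from $H^1$ to $V$. By interpolation,
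$$\sum_k\|B\phi_k\|_{V_\eta}^2\lesssim\|B\|_{H^\eta}^2\sum_kk^{2\eta-4\delta}\lesssim\|B\|_{H^\eta}^2.$$
The norm of $S(\tau):V_\eta\to V_\zeta$ is at most $C\tau^{-(\zeta-\eta)_+/2}$, which is square integrable. The Burkholder and Minkowski inequalities conclude the proof. ∎

**Lemma 3.2.** *For $t>0$, $p\ge1$ and $\frac12\le\xi<\xi_*$,*
$$\sup_{x\in\mathcal X}\mathbb E\Big[\int\rho(X^x(t))^{-p}+\|X^x(t)\|_{V_{2\xi}}^p\Big]<\infty.$$

*Proof.* By Fatou's lemma it suffices to bound $X_N$ uniformly in $N$. The convex function $\Phi=(\rho+\varepsilon)^{-p}$ satisfies $\Phi''g^2\le C\Phi$, and (3.2) gives $\Phi'f_N\ge2pr^2\Phi^{1+1/p}$. Also $\Phi\le2^p$ where $r^2\le\frac12$. By (3.1) and the Young and Jensen inequalities, $y=\mathbb E\int\Phi(X_N)$ therefore obeys
$$y'\le C-C^{-1}y^{1+1/p}.$$
Hence $y(s)\lesssim1+s^{-p}$, whatever $y(0)$ is. Letting $\varepsilon\to0$ proves the first bound.

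In particular, all moments of $\|f_N(X_N)\|_H$ are bounded on $[t/3,t]$. Fix $\eta\in(2\xi-1,2\xi_*-1)$. Start the mild formula at $t/3$ and use Lemma 3.1 with the bounded coefficient $g(X_N)$. This bounds all moments of $\|X_N\|_{V_\eta}$ on $[2t/3,t]$. By (S3), the same holds for $\|g(X_N)\|_{H^\eta}$. Starting again at $2t/3$ gives the second bound. ∎

## 4 The coupling

Fix $N$, a time $t\in(0,T]$, data $x_1,x_2\in\mathcal X$, and a number $h>0$ with $h\ge\|x_1-x_2\|_\infty$. Write $f=f_N$ and $X=X_N^{x_1}$, and set

$$\theta(s)=(1-s/t)^2,\qquad\kappa=-\theta'/\theta.$$

On $[0,t)$, let $\tilde X$ solve the Lipschitz equation

$$d\tilde X+A\tilde X\,ds+f(\tilde X)\,ds=\kappa(X-\tilde X)\,ds+g(\tilde X)\,dw,\qquad\tilde X(0)=x_2.\tag{4.1}$$

The new drift points inward when $|\tilde X|>1$, so the argument of Section 3.1 gives $|\tilde X|\le1$. The rescaled difference $Y=(\tilde X-X)/(h\theta)$ satisfies

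$$dY+AY\,ds+cY\,ds=bY\,dw,\qquad|Y(0)|\le1.\tag{4.2}$$

Here $c$ is the difference quotient of $f$, and $b=\int_0^1g'(X+\lambda(\tilde X-X))\,d\lambda$. Thus

$$0\le c\le\rho(X)^{-\beta}+\rho(\tilde X)^{-\beta},\qquad|b|\le\alpha.$$

From now on, $U$ stands for either $X$ or $\tilde X$.

### 4.1 The convex estimate

**Lemma 4.1.** *Let $p\ge2$, $\ell\ge1$ and $M=\max_i\int\rho(x_i)^{-p}$. Then*

$$\sup_{s<t}\mathbb E\Big(\int\Theta(U,Y)^p\Big)^\ell\lesssim M^\ell,\qquad\sup_{s<t}\mathbb E\|Y\|_H^\ell\lesssim1,\tag{4.3}$$

$$\mathbb E\int_0^t\theta\,\Big(\|Y\rho(\tilde X)^{-p/2}\|_V^2+\|\rho(\tilde X)^{-p/2}\|_{H^1}^2\Big)ds\lesssim M.\tag{4.4}$$

*Proof.* For $\varepsilon\in(0,1]$ put
$$v=\rho(r)+\varepsilon,\qquad \Theta_\varepsilon=(1+y^2)/v,\qquad\Phi=\Theta_\varepsilon^p.$$
For a direction $(\dot r,\dot y)$ write $\omega=-2r\dot r/v$. The Hessian in this direction is

$$D^2\Theta_\varepsilon=\frac2v\big[(\dot y-y\omega)^2+\omega^2\big]+\frac{2(1+y^2)}{v^2}\dot r^2.\tag{4.5}$$

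So $\Phi$ is convex on $[-1,1]\times\mathbb R$. We apply (3.1) to $\Phi(U,Y)$ on compact subintervals of $[0,t)$, where $Y$ is bounded, and examine each term.

*Dissipation.* By (4.5) and $p\ge2$,
$$D^2\Phi\ge2p(1+y^2)v^{-p}\big[(\dot y-y\omega)^2+\omega^2\big].$$
The directional derivatives of $yv^{-p/2}$ and $v^{-p/2}$ are $v^{-p/2}(\dot y-\frac p2y\omega)$ and $-\frac p2v^{-p/2}\omega$. Their squares are therefore at most $CD^2\Phi$.

*Noise.* In the direction $(g(r),by)$ we have $|\dot r|\le v$, $|\omega|\le2$ and $|\dot y|\le\alpha|y|$. Hence $|D\Phi|+D^2\Phi\le C\Phi$ in this direction.

*Drift.* The derivatives $\partial_r\Phi$ and $\partial_y\Phi$ have the signs of $r$ and $y$. The terms containing $f$ and $c$ are thus nonpositive.

*Coupling.* By convexity, $\partial_r\Phi(\tilde X,Y)(X-\tilde X)\le\Phi(X,Y)-\Phi(\tilde X,Y)$.

Let $E=\int\Phi(X,Y)$ and $\tilde E=\int\Phi(\tilde X,Y)$, and let $\mathcal D\ge0$ be the dissipation term for $(\tilde X,Y)$. We have shown that

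$$dE\le CE\,ds+dm,\qquad d\tilde E+\mathcal D\,ds\le\big(C\tilde E+\kappa(E-\tilde E)\big)ds+d\tilde m,\tag{4.6}$$

where the martingales satisfy $d\langle m\rangle\le CE^2ds$ and $d\langle\tilde m\rangle\le C\tilde E^2ds$.

Apply Itô's formula to the $\ell$-th powers, using $\ell\tilde E^{\ell-1}(E-\tilde E)\le E^\ell-\tilde E^\ell$. For $\mathsf e=\mathbb EE^\ell$ and $\tilde{\mathsf e}=\mathbb E\tilde E^\ell$ this gives
$$\mathsf e'\le C\mathsf e,\qquad\tilde{\mathsf e}'\le C\tilde{\mathsf e}+\kappa(\mathsf e-\tilde{\mathsf e}).$$
The function $(2^pM)^\ell e^{Cs}$ dominates $\mathsf e$. It is then a supersolution of the second inequality, so it also dominates $\tilde{\mathsf e}$. Letting $\varepsilon\to0$ proves the first bound in (4.3). The choice $\varepsilon=1$, for which $M$ can be replaced by $L$, proves the second.

Finally, multiply the second inequality of (4.6) by $\theta$, integrate, and take expectations. Since $\theta'\le0$ and $\int_0^t\theta\kappa\,ds=1$,
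$$\mathbb E\int_0^t\theta\,\mathcal D\,ds\le\tilde E(0)+CT\sup_s\mathbb E\tilde E+\sup_s\mathbb EE\lesssim M.$$
The lower bound on the dissipation and weak lower semicontinuity as $\varepsilon\to0$ give (4.4). ∎

### 4.2 The change of measure

Assume $M<\infty$ for some $p\ge2$. Then $g(\tilde X)>0$ almost everywhere, and we may define

$$Z=\frac Y{g(\tilde X)},\qquad\mathcal I=\mathbb E\int_0^t\theta\,\|Z\|_{V_{2\delta}}^2\,ds.$$

**Lemma 4.2.** $\ \operatorname{Ent}\big(\mu_t^N(x_1,\cdot)\,|\,\mu^N_t(x_2,\cdot)\big)\le2h^2t^{-2}\,\mathcal I.$

*Proof.* Assume $\mathcal I<\infty$ and set $\psi=h\theta'(I+A)^\delta Z$. Then
$$g(\tilde X)(I+A)^{-\delta}\psi=\kappa(X-\tilde X).$$
Thus (4.1) is the truncated equation (1.1) driven by $W+\int_0^\cdot\psi\,ds$. Since $(\theta')^2=4\theta/t^2$,
$$\tfrac12\mathbb E\int_0^t\|\psi\|_H^2\,ds=2h^2t^{-2}\mathcal I.$$

Fix $t'<t$. Let $\tau_R$ be the minimum of $t'$ and the first time at which $\int_0^s\|\psi\|_H^2$ reaches $R$. Define
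$$\frac{d\mathbb Q}{d\mathbb P}=\exp\Big(-\int_0^{\tau_R}(\psi,dW)-\frac12\int_0^{\tau_R}\|\psi\|_H^2\,ds\Big).$$
By Girsanov's theorem, $W+\int_0^{\cdot\wedge\tau_R}\psi\,ds$ is a cylindrical Wiener process under $\mathbb Q$. Let $\hat X$ be the solution of the truncated equation that it drives, started at $x_2$.

The $\mathbb Q$-law of $\hat X(t')$ is $\mu^N_{t'}(x_2,\cdot)$. Therefore
$$\operatorname{Ent}\big(\operatorname{Law}_{\mathbb P}\hat X(t')\,|\,\mu_{t'}^N(x_2,\cdot)\big)\le\operatorname{Ent}(\mathbb P|\mathbb Q)=\tfrac12\mathbb E\int_0^{\tau_R}\|\psi\|_H^2\,ds\le2h^2t^{-2}\mathcal I.$$

Pathwise uniqueness gives $\hat X=\tilde X$ up to time $\tau_R$, and $\mathbb P(\tau_R=t')\to1$ as $R\to\infty$. By lower semicontinuity we may replace $\hat X$ by $\tilde X$. Now let $t'\uparrow t$. By (4.3), $\tilde X(t')-X(t')=h\theta(t')Y(t')$ tends to zero in $L^2(\Omega;H)$. Lower semicontinuity gives the claim. ∎

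Letting $N\to\infty$ in the same way, we obtain

$$\mathcal H_t\le2h^2t^{-2}\sup_N\mathcal I.\tag{4.7}$$

## 5 Strong Feller property

Decreasing $\gamma$ or $\xi$ decreases $\Lambda$. In Theorem 2.2(i) and (ii) we may therefore take the smallest admissible values, so the constants will not depend on $\gamma$ or $\xi$.

### 5.1 Rough data

*Proof of Theorem 2.2(i).* Take $h=\|x_1-x_2\|_\infty$ and $p=\alpha$. Then $M\lesssim\Lambda$ and $Z=Y\rho(\tilde X)^{-p/2}$. Interpolation, Hölder's inequality and Lemma 4.1 give
$$\mathcal I\le\Big(\mathbb E\int_0^t\|Z\|_H^2\,ds\Big)^{1-2\delta}\Big(\mathbb E\int_0^t\theta\|Z\|_V^2\,ds\Big)^{2\delta}\lesssim t^{1-2\delta}\Lambda.$$
Insert this in (4.7). ∎

### 5.2 Regular data

Suppose that $\Lambda<\infty$ and
$$n:=\gamma-2\ge\max\{\alpha+2,q\beta\},\qquad\max\{\delta,\tfrac12\}\le\xi<\xi_*,\qquad h\ge\|x_1-x_2\|_\infty+\|x_1-x_2\|_{V_{2\delta}}.$$

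We say that a random quantity is $O(\Lambda^j)$ if, for every finite $\ell$, its $L^\ell(\Omega)$-norm is at most $C_\ell\Lambda^j$ uniformly in $s<t$. By Hölder's inequality, exponents add under products. Estimate (4.3) with $p=n$ reads

$$\|\Theta(U,Y)\|_{L^n}=O(\Lambda^{1/n}).\tag{5.1}$$

Let $K=\max_U\|1/\rho(U)\|_\infty$.

**Lemma 5.1.**

*(a) $\|U\|_{V_{2\xi}}=O(\Lambda)$ and $K=O(\Lambda^{3/(n-2)})$.*

*(b) $\|Y\|_{V_\eta}=O(\Lambda^{\beta/n})$ whenever $\eta<1$ and $\eta\le2\delta$.*

*(c) $\|Y\|_{V_{2\delta}}=O(\Lambda^3)$. If $\alpha\ge4$, it is $O(\Lambda^{3/2})$.*

*Proof.* Since $q\beta\le n$, (5.1) gives
$$\|f(U)\|_{L^q}+\|cY\|_{L^q}+\|bY\|_H=O(\Lambda^{\beta/n}).$$
The mild formulas are
$$X=S(\cdot)x_1+J[-f(X),g(X)],\qquad Y=S(\cdot)Y(0)+J[-cY,bY].$$
Multiplying the second by $h\theta(s)$ gives
$$\tilde X(s)-X(s)=\theta(s)S(s)(x_2-x_1)+J\Big[\tfrac{\theta(s)}{\theta(\cdot)}\big(f(X)-f(\tilde X)\big),\tfrac{\theta(s)}{\theta(\cdot)}\big(g(\tilde X)-g(X)\big)\Big](s).$$
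The factor $\theta(s)/\theta(\cdot)$ is deterministic and at most $1$ on $[0,s]$.

Lemma 3.1, with the noise coefficient measured in $H$, gives (b). It also gives $\|U\|_{V_\eta}=O(\Lambda)$ for every $\eta<1$. Fix $\eta\in(2\xi-1,2\xi_*-1)$. By (S3), $\|g(U)\|_{H^\eta}=O(\Lambda)$, and a second use of Lemma 3.1 gives $\|U\|_{V_{2\xi}}=O(\Lambda)$. Then (S4) and (5.1) yield $K^{n/2-1}=O(\Lambda^{3/2})$. This proves (a).

For $\delta<\frac12$, part (c) follows from (b). Let $\delta\ge\frac12$, so that $\beta/n\le\frac12$. We have $|g''|\lesssim1/\rho$, and concavity gives $\rho\ge1/K$ on the segment between $X$ and $\tilde X$. Since $n\ge4$,
$$\|b\|_{H^1}\lesssim K(1+\|X\|_V+\|\tilde X\|_V)=O(\Lambda^{5/2}).$$
By (S1) and (b), $\|bY\|_{H^\eta}=O(\Lambda^3)$, and Lemma 3.1 gives (c). If $\alpha\ge4$, then $g''$ is bounded and the factor $K$ can be omitted. ∎

*Proof of Theorem 2.2(ii).* Put $u=(1/g)(\tilde X)$ and $u_1=(1/g)'(\tilde X)$. Then
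$$Z=uY,\qquad Z_z=uY_z+u_1Y\tilde X_z.$$
Let $\delta\ge\frac12$, and let $\nu\in(\frac12,1]$ satisfy $\nu\ge2\delta-1$. By (S2), and (S1) on the scale $V^\sharp$,

$$\|Z\|_{V_{2\delta}}\lesssim\|u\|_{H^\nu}\|Y\|_{V_{2\delta}}+\|u_1\|_{H^\nu}\|Y\|_{V_\nu}\|\tilde X\|_{V_{2\delta}}.\tag{5.2}$$

For $\delta<\frac12$, (S1) gives the same bound with $\nu=1$ and without the second term.

Take $\nu=1$. Since $n-2\ge\alpha\ge2$, the chain rule and Lemma 5.1(a) give
$$\|u\|_{H^1}+\|u_1\|_{H^1}\lesssim K^{\alpha/2+2}(1+\|\tilde X\|_V)=O(\Lambda^{11/2}).$$
Hence $\|Z\|_{V_{2\delta}}=O(\Lambda^{11/2+3+1})$, and so $\mathcal I\lesssim t\Lambda^{20}$. Insert this in (4.7), with $h\simeq\|x_1-x_2\|_{V_{2\delta}}$. ∎

### 5.3 Arbitrary data

*Proof of Theorem 2.2(iii).* Fix $\gamma$ as in (ii) and $\xi\in(\max\{\delta,\frac12\},\xi_*)$. Put $\vartheta=1-\delta/\xi$ and $y_i=X^{x_i}(t/2)$. By Lemma 3.2, all moments of $\Lambda(y_1,y_2)$ are bounded uniformly in $x_1,x_2$.

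The Markov property, convexity of the entropy, part (ii) and interpolation give
$$\mathcal H_t\le C_t\,\mathbb E\big[\Lambda(y_1,y_2)^{20}\|y_1-y_2\|_{V_{2\delta}}^2\big]\le C_t\,\mathbb E\big[\Lambda(y_1,y_2)^{22}\|y_1-y_2\|_H^{2\vartheta}\big].$$
By Hölder's inequality and Theorem 2.1, this is at most $C_t\|x_1-x_2\|_H^{2\vartheta}$. ∎

## 6 Irreducibility and uniqueness of the invariant measure

Since $\mathcal X$ is bounded in $H$, Theorem 2.2(iii) gives

$$\sup_{x_1,x_2\in\mathcal X}\mathcal H_t<\infty\qquad\text{for every }t>0.\tag{6.1}$$

### 6.1 Irreducibility

*Proof of Theorem 2.4.* By (6.1), the measures $\mu_s(y,\cdot)$, $y\in\mathcal X$, are equivalent for each fixed $s>0$. For $t>s$, the measure $\mu_t(x,\cdot)$ is a mixture of them, so it is equivalent to them too.

It remains to find one transition probability that charges the given ball. Replacing $a$ by $(1-\varepsilon)S(\varepsilon)a$ and decreasing $r$, we may assume $a\in\mathcal K_\infty\cap V_2$.

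Fix $\xi\in(\max\{\delta,\frac12\},\xi_*)$. Lemma 5.1(a) with $x_1=x_2=a$, and Fatou's lemma, bound $X^a(s)$ in $L^2(\Omega;V_{2\xi})$ for small $s$. As $s\to0$, $X^a(s)\to a$ in $L^2(\Omega;H)$, and hence in $L^2(\Omega;V_{2\delta})$ by interpolation. So $\mu_s(a,\cdot)$ charges the ball for small $s$. ∎

### 6.2 Uniqueness of the invariant measure

*Proof of Theorem 2.5.* By (6.1) and the second inequality in (2.1),
$$\varrho:=\sup_{x_1,x_2}d_{TV}\big(\mu_1(x_1,\cdot),\mu_1(x_2,\cdot)\big)<1.$$
Thus $P_1^*$ contracts the complete space of probability measures on $\mathcal X$ by the factor $\varrho$ in total variation. It has a unique fixed point $\mu$. Each $P_t^*\mu$ is also a fixed point, so $\mu$ is invariant.

The contraction gives the stated rate. Hence $P_t\varphi\to\int\varphi\,d\mu$ uniformly for bounded measurable $\varphi$, which implies ergodicity and strong mixing.

Finally, $\mu=\int\mu_t(x,\cdot)\,\mu(dx)$. Equivalence therefore follows from Theorem 2.4, and the support property from Lemma 3.2 and (S4). ∎

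## Appendix: the numerical exponents

Remark 2.11 of [SZ] lists values for the exponents that its theorem leaves unspecified. Theorem 2.2(i) improves on those of the first setting. Here we recover the others by counting powers more carefully in Section 5.2, and then applying (4.7).

In the second and fourth settings $\alpha\ge4$, and we may take $\xi=\delta$. For $\nu<1$, Lemma 5.1 and (5.2) give

$$\|Z\|_{V_{2\delta}}\le O(\Lambda^{3/2})\big(\|u\|_{H^\nu}+\|u_1\|_{H^\nu}\big).\tag{A.1}$$

**Second setting.** Put $u_2=\rho(\tilde X)^{-\alpha/2-1}$. Then $u=\rho(\tilde X)u_2$ and $u_1=\alpha\tilde Xu_2$, so (A.1) gives
$$\|Z\|_{V_{2\delta}}\le O(\Lambda^{5/2})\|u_2\|_H^{1-\nu}\|u_2\|_{H^1}^\nu.$$
Lemma 4.1 with $p=\alpha+2$ gives $\|u_2\|_H=O(\Lambda^{1/2})$ and $\mathbb E\int_0^t\theta\|u_2\|_{H^1}^2\,ds\lesssim\Lambda$. By Hölder's inequality, $\mathcal I\lesssim t^{1-\nu}\Lambda^6$.

Thus $\mathfrak b=3$, and $\mathfrak a=(1+\nu)/2$ is any number in $(\frac34,1)\cap[\delta,1)$. The listed values are such an $\mathfrak a$, with $\mathfrak b=3+\mathfrak a$.

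**Third setting.** Here $\frac\beta{\alpha+\beta-2}<4\sigma<1$, $\delta>2\sigma$ and $\xi<\frac12+\sigma$. Decreasing $\gamma$, we may take $n=\max\{\alpha+\beta-2,\frac{\alpha+2}{4\xi-2}\}$. With $j=\frac\alpha2+1$ we then have
$$j/n\le2\xi-1<2\sigma,\qquad\beta/n<4\sigma.$$
By (5.1), $\|u\|_H=O(\Lambda^{2\sigma})$. The Hölder and Sobolev inequalities give
$$\|u_z\|_H\lesssim\|\rho(\tilde X)^{-1}\|_{L^n}^j\|\tilde X_z\|_{L^{2n/(n-2j)}}=O(\Lambda^{1+2\sigma}).$$
By interpolation, $\|u\|_{H^{2\delta}}=O(\Lambda^{2\delta+2\sigma})$ and $\|u\|_\infty=O(\Lambda^{1/2+2\sigma})$.

Also $\|Y\|_H=O(1)$ and $\|Y\|_{V_{2\delta}}=O(\Lambda^{4\sigma})$. Interpolation gives $\|Y\|_\infty=O(\Lambda^{\sigma/\delta})$, where $\sigma/\delta<\frac12$. Since $\frac12<2\delta<1$, the product rule for the Gagliardo seminorm yields
$$\|Z\|_{V_{2\delta}}\lesssim\|Y\|_\infty\|u\|_{H^{2\delta}}+\|u\|_\infty\|Y\|_{V_{2\delta}}=O(\Lambda^{1/2+2\delta+2\sigma}).$$
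This is the listed exponent, with $\mathfrak a=\frac12$.

**Fourth setting.** We may take $n=\max\{\alpha+4,2\beta\}$, so that $K=O(\Lambda^{3/(\alpha+2)})$. The chain rule gives $\|u\|_{H^1}=O(\Lambda^{5/2})$ and $\|u_1\|_{H^1}=O(\Lambda^3)$, while $\|u_1\|_H=O(\Lambda^{1/2})$. Interpolate and use (A.1) with $\nu=\max\{\frac34,2\delta-1\}$. This gives
$$\mathfrak a=\tfrac12,\qquad\mathfrak b=\max\{4,5\delta-\tfrac12\}.$$
The listed exponent is a number in $(4,\frac92)$ for $\delta\le\frac34$, and $\frac52+2\delta$ otherwise. Ours is no larger.

## References

[ATW] M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006), 223–233.

[BOS] F. Bertacco, C. Orrieri and L. Scarpa, Random separation property for stochastic Allen–Cahn-type equations, arXiv:2110.06544.

[DE] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

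[DZ] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.

[LR] W. Liu and M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.

[PZ] S. Peszat and J. Zabczyk, Strong Feller property and irreducibility for diffusions on Hilbert spaces, *Ann. Probab.* 23 (1995), 157–172.

[SZ] L. Scarpa and M. Zanella, Strong Feller property, irreducibility, and uniqueness of the invariant measure for stochastic PDEs with degenerate multiplicative noise, arXiv:2603.29711.

[T] A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.

[W] F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, *Ann. Probab.* 39 (2011), 1449–1467.

[WY] F.-Y. Wang and C. Yuan, Harnack inequalities for functional SDEs with multiplicative noise and applications, arXiv:1012.5688.

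[WZ] F.-Y. Wang and T. Zhang, Log-Harnack inequality for mild solutions of SPDEs with strongly multiplicative noise, arXiv:1210.6416.

[Z] S.-Q. Zhang, Harnack inequality for semilinear SPDE with multiplicative noise, arXiv:1208.2343.
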